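\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sT}{\mathsf T}
\newcommand{\ba}{\mathbf a}
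\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Nematic free surface flow]{Nematic liquid crystals with a free surface: Ericksen-Leslie flow with strong anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional Ericksen-Leslie equations are shown to be locally strongly well-posed when the liquid crystal is bounded by a free surface on which the director equals the normal. The splay, twist and bend constants are arbitrary positive numbers, the saddle-splay constant is arbitrary, and Parodi's relation is not used.

Surface tension is not needed and may even be negative. The anchoring condition itself makes the motion of the surface parabolic, and the surface is of class $C^\infty$ at all positive times. In the presence of a rigid wall, solutions starting near a strict local minimizer of the energy are global. The results hold for general order parameters whose elastic energy satisfies the Legendre-Hadamard condition.
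\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen and Leslie \cite{Eri62,Les68}, a nematic liquid crystal is described by its velocity $u$ and a unit vector field $d$, the director. Distortions of $d$ are measured by the Oseen-Frank energy
\begin{equation}\label{OF}
\psi=k_1(\diver d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+(k_2+k_4)\big[\tr(\nabla d)^2-(\diver d)^2\big].
\end{equation}
Other theories replace $d$ by a vector of variable length or by a tensor. We refer to \cite{Vir94} for the physical background.

The analysis of these equations on fixed domains goes back to Lin and Liu \cite{LL95}. General Leslie stresses were treated in \cite{WXL13,WZZ13} and, without Parodi's relation, by Hieber and Pr\"uss \cite{HP17}. Hieber, Li and Wilke \cite{HLW25} obtained strong solutions for a range of unequal Frank constants, with a nonlinear no-anchoring condition on a fixed wall. A rigid body moving in the liquid crystal is considered in \cite{BBHR}.

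Films, shells and drops, however, have a free surface, and this surface orients the molecules. A standard model is \emph{strong homeotropic anchoring}: the director equals the unit normal $\nu$. The static problem was studied by Lin and Poon \cite{LP96}; see \cite{LW22,GP24} for recent work on optimal drops. For the dynamics, there are interfacial balance laws \cite{Rey00} and formal thin film limits \cite{LCAKT}. The closest well-posedness theorem known to us is due to Luo and Yu \cite{LY25} and concerns the inviscid simplified system with surface tension. We know of no result for the Ericksen-Leslie equations in which the director is tied to the normal of a moving surface.

In this article we solve this problem locally in time, for all $k_1,k_2,k_3>0$, all $k_4$, and all strictly dissipative Leslie coefficients. Since the surface holds the director, it is subject to a torque $\sfm$, the tangential part of $(\partial\psi/\partial\nabla d)\nu$. The principle of virtual power turns this torque into a force, and the conditions on the free surface $\Gamma(t)$ are
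\begin{equation}\label{BC}
d=\nu,\qquad T\nu=\diver_\Gamma(\sigma P_\Gamma-\nu\otimes\sfm).
\end{equation}
Here $T$ is the stress, $P_\Gamma=I-\nu\otimes\nu$, and $\sigma$ is the surface tension.

The coupling in \eqref{BC} is of highest order. If $h$ is the height of the surface, then $d$ behaves like $\nabla h$ on the boundary and $\diver_\Gamma\sfm$ is of third order in $h$. Thus the elastic force dominates surface tension at short wavelengths, and cannot be treated as a perturbation of the viscous free boundary problem.

Three difficulties have to be overcome. First, the anchoring condition is nonlinear in $\nabla h$. We introduce coordinates in which it becomes linear and has smooth coefficients. Secondly, the elastic energy need not be coercive when the boundary values are allowed to vary. Here we use that these values are generated by the single scalar function $h$. At each tangential frequency they are a complex multiple of a \emph{real} vector, and a reflection reduces coercivity to the Legendre-Hadamard condition. The corresponding fact in elasticity is the positivity of the real part of the surface impedance tensor, see \cite{BL85}. Thirdly, the linearized system is of mixed order. As in \cite{HP17,HLW25}, we take the director one derivative smoother than the velocity, pair its equation with its time derivative, and use a Schur complement. For a moving surface the resulting identity only controls the difference of the kinetic and elastic energies at high time frequencies. A second test function separates the two.

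Section 2 contains the model and the main results. In Section 3 we pass to a fixed domain, and Section 4 provides the function spaces. Coercivity and ellipticity are proved in Section 5, and maximal regularity in Section 6. The main results are proved in Section 7.

We write $(\nabla u)_{ij}=\partial_ju_i$ and take the divergence of a matrix row by row. The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$, and $\|\cdot\|=\|\cdot\|_0$. We abbreviate $L^2(0,T;X)$ to $L^2(X)$, and similarly for other spaces in time. Standard interpolation and trace theorems can be found in \cite{LM72}.

\section{The free surface model and main results}

The proofs are clearer for a general order parameter $\phi$ with values in a smooth submanifold $\cN$ of $\R^m$. Let the energy density $\psi(\phi,\xi)$ be a polynomial of degree at most two in $\xi\in\R^{m\times3}$, which stands for $\nabla\phi$, and put $a(\phi)=\partial_\xi^2\psi$. The molecular field $\sH$ is the orthogonal projection of $\diver\psi_\xi-\psi_\phi$ onto $T_\phi\cN$.

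The fluid fills a bounded domain $\Omega(t)\subset\R^3$. Its boundary is the disjoint union of a closed free surface $\Gamma(t)\ne\emptyset$ and a fixed smooth closed wall $\Sigma$, which may be empty. With $\cD_t=\partial_t+u\cdot\nabla$, the outer normal $\nu$ and the normal velocity $V_\Gamma$, the system reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
\rho\cD_tu=\diver T,\qquad \diver u&=0&&\text{in }\Omega(t),\\
\cD_t\phi&=K(\phi)\nabla u+M(\phi)\sH&&\text{in }\Omega(t),\\
V_\Gamma=u\cdot\nu,\qquad\phi&=b(\nu)&&\text{on }\Gamma(t),\\
T\nu&=\diver_\Gamma(\sigma P_\Gamma-\nu\otimes\sfm)&&\text{on }\Gamma(t),\\
u=0,\qquad\phi&=\phi_\Sigma&&\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
where
\[
T=-\pi I-(\nabla\phi)^\sT\psi_\xi+C(\phi)\nabla u+L(\phi)\sH+S_0(\phi),\qquad
\sfm=b'(\nu)^\sT\psi_\xi\nu .
\]
Here $\rho>0$ and $\sigma\in\R$ are constants and $\pi$ is the pressure. The maps $K,M$ are linear with values in $T_\phi\cN$, the maps $C,L$ are linear with values in $\R^{3\times3}$, and $S_0$ is an optional active stress. The vector $\sfm$ is tangent to $\Gamma(t)$. Our assumptions are as follows.
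\begin{itemize}
\item[(R)] $\psi,K,M,C,L,S_0$ and $\phi_\Sigma:\Sigma\to\cN$ are smooth.
\item[(P)] For trace-free $G\in\R^{3\times3}$ and $Y\in T_\phi\cN$,
\[
\mathsf D(G,Y):=(CG+LY):G+(KG+MY)\cdot Y\ge c\,(|\sym G|^2+|Y|^2),
\]
with $c>0$ locally uniform in $\phi$.
\item[(E)] $a(\phi)[y\otimes\eta,y\otimes\eta]>0$ for all nonzero $y\in T_\phi\cN$ and $\eta\in\R^3$.
\item[(B)] $b:\mathbb S^2\to\cN$ is a smooth immersion. It may be different on different components of the free surface.
\end{itemize}

A \emph{state} is a triple $z=(\Omega_0,u,\phi)$ with the following properties. The domain $\Omega_0$ is as above, and its free surface $\Gamma_0$ is locally the graph of an $H^{5/2}$-function. The field $u\in H^1(\Omega_0)$ is solenoidal and vanishes on $\Sigma$. The map $\phi\in H^2(\Omega_0)$ takes $\overline\Omega_0$ into $\cN$, equals $b(\nu)$ on $\Gamma_0$ and equals $\phi_\Sigma$ on $\Sigma$. The energy of a state is
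\[
\sE(z)=\int_{\Omega_0}\Big(\frac\rho2|u|^2+\psi(\phi,\nabla\phi)\Big)\,dx+\sigma|\Gamma_0|.
\]

By a \emph{parametrization} we mean a $C^1$-diffeomorphism $\Theta$ from the closure of a smooth domain $\Omega$ onto that of the fluid domain, equal to the identity on $\Sigma$. A sequence of states converges if, for suitable parametrizations, $(\Theta,u\circ\Theta,\phi\circ\Theta)$ converges in $H^3\times H^1\times H^2$ to the corresponding triple of the limit. A solution of \eqref{sys} is \emph{strong} if, locally in time, there are parametrizations $\Theta\in H^1(H^2)\cap L^2(H^4)$ with
\[
u\circ\Theta\in H^1(L^2)\cap L^2(H^2),\quad \phi\circ\Theta\in H^1(H^1)\cap L^2(H^3),\quad \pi\circ\Theta\in L^2(H^1).
\]
By the chain rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^6$, these classes do not depend on the choice of such $\Theta$.

\begin{theorem}\label{main}
Assume {\rm(R), (P), (E), (B)} and let $\sigma\in\R$. For every state $z_0$, problem \eqref{sys} has a unique maximal strong solution $z(t)$, $0\le t<T_+(z_0)$, with $z(0)=z_0$. Moreover:
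\begin{enumerate}
\item[(a)] $T_+$ is positive and lower semicontinuous, and $(t,z_0)\mapsto z(t)$ is continuous.
\item[(b)] If $T_+<\infty$, then $z(t)$ has no accumulation point in the space of states as $t\to T_+$.
\item[(c)] $\Gamma(t)$ is of class $C^\infty$ for $0<t<T_+$.
\item[(d)] The volume is constant, and
\[
\frac{d}{dt}\sE(z(t))=-\int_{\Omega(t)}\big(\mathsf D(\nabla u,\sH)+S_0:\nabla u\big)\,dx .
\]
\end{enumerate}
\end{theorem}

The Ericksen-Leslie model is the case $\cN=\mathbb S^2$, $\phi=d$, with $\psi$ from \eqref{OF}. Let $D$ and $W$ be the symmetric and skew parts of $\nabla u$, and $N=\cD_td-Wd$. The director equation is $\gamma_1N+\gamma_2(I-d\otimes d)Dd=\sH$, where $\gamma_1=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5$. The viscous stress is
\[
\sigma_L=\alpha_1(d\cdot Dd)d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .
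\]

\begin{corollary}\label{EL}
Let $k_1,k_2,k_3>0$ and $k_4,\sigma\in\R$, and assume Leslie's strict inequalities
\begin{gather*}
\gamma_1>0,\qquad\alpha_4>0,\qquad2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\\
4\gamma_1(2\alpha_4+\alpha_5+\alpha_6)>(\alpha_2+\alpha_3+\gamma_2)^2.
\end{gather*}
Then the conclusions of Theorem \ref{main} hold for the Ericksen-Leslie equations with the free boundary conditions \eqref{BC}.
\end{corollary}

Our second result gives global solutions.

\begin{theorem}\label{stab}
In the situation of Theorem \ref{main}, let $\Sigma\neq\emptyset$ and $S_0=0$. Let $z_*$ be a strict local minimizer of $\sE$ among the states of its volume. Then for every neighbourhood $U$ of $z_*$, all solutions of this volume which start sufficiently close to $z_*$ are global and remain in $U$. Their orbits are relatively compact, and all their limit points as $t\to\infty$ are equilibria with $u=0$.
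\end{theorem}

\begin{remarks}\label{rem}
a) Theorem \ref{stab} applies, for example, to a nematic coating $\{1<|x|<R\}$ of the unit ball with $d=x/|x|$, if $k_2>k_1$, $k_2+k_4=2k_1$ and $\sigma\ge0$. This is verified at the end of Section 7. The case $\sigma=0$ is included.

b) The order parameter of a state is continuous. For a unit director this permits coatings, shells and toroidal drops, but not a drop bounded by a single sphere, which must contain a defect. There is no such restriction if $\cN$ is a vector space, as in polar or tensor theories.

c) We do not treat contact lines, weak anchoring, or conditions which prescribe only an angle $d\cdot\nu\neq\pm1$.
\end{remarks}

\section{Transformation to a fixed domain}

We fix a state $z_0=(\Omega_0,u_0,\phi_0)$ and construct coordinates near it.

\subsection{The surface and the velocity}
Take a smooth vector field transversal to $\Gamma_0$ and a smooth surface $\Gamma$ which is $C^1$-close to $\Gamma_0$. After reparametrizing the flow lines through $\Gamma$, we obtain a smooth embedding $\Lambda:\Gamma\times(-\ell,\ell)\to\R^3\setminus\Sigma$ with $\Lambda(x,0)=x$ and $\Lambda^*dx=d\Gamma\,ds$, where $s$ increases outwards. Put $\Gamma_h=\{\Lambda(x,h(x)):x\in\Gamma\}$. If $\Gamma$ is close enough, then $\Gamma_0=\Gamma_{h_0}$ with $h_0\in H^{5/2}(\Gamma)$ and $|h_0|<\ell/8$. Let $\Omega$ be the smooth domain bounded by $\Gamma\cup\Sigma$, with outer normal $n$.

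Choose a cutoff $\chi$ which equals one near $0$, vanishes for $s\le-\ell/2$ and satisfies $|\chi'|\le3/\ell$. Define
\[
(Eh)(\Lambda(x,s))=\chi(s)\big(e^{\kappa s\sqrt{1-\Delta_\Gamma}}h\big)(x),\qquad s\le0,
\]
and $Eh=0$ elsewhere in $\Omega$. Then $E:H^r(\Gamma)\to H^{r+1/2}(\Omega)$ is bounded for $r\ge-1/2$. If $\kappa>0$ is small and $h$ is close to $h_0$ in $H^{5/2}$, then $\theta=Eh$ satisfies $|\partial_s\theta|<1/2$. Hence
\[
\Theta(\Lambda(x,s))=\Lambda(x,s+\theta),
\]
extended by the identity, parametrizes the domain bounded by $\Gamma_h\cup\Sigma$. This is a Hanzawa transform, see \cite{PS16}. We put $F=\nabla\Theta$ and $J=\det F$. As in \cite{Bea84}, we define $v$ by
\[
u\circ\Theta=J^{-1}Fv .
\]
Then $u$ is solenoidal if and only if $v$ is.

The normal of $\Gamma_h$ is a smooth function $\nu(x,s,\eta)$, evaluated at $s=h$, $\eta=\nabla_\Gamma h$. Let $j$ be the ratio of the area elements of $\Gamma_h$ and $\Gamma$. On $\Gamma$ we have
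\begin{equation}\label{geo}
JF^{-\sT}n=j\nu,\qquad j\,\nu\cdot\partial_s\Lambda=1 .
\end{equation}
The second identity expresses that $\Lambda$ preserves volume. Therefore $V_\Gamma=u\cdot\nu$ is equivalent to $\partial_th=v\cdot n$. For $\tau\in T_x\Gamma$, differentiate the identity $\nu\cdot(\partial_x\Lambda\,\tau+(\eta\cdot\tau)\partial_s\Lambda)=0$ with respect to $\eta$. This gives
\begin{equation}\label{dnu}
j\,(\partial_\eta\nu\,\eta')\cdot F\tau=-\eta'\cdot\tau,\qquad \eta',\tau\in T_x\Gamma .
\end{equation}

\subsection{The order parameter}
Let $\theta_0$ and $\Theta_0$ correspond to $h_0$.

\begin{lemma}\label{chart}
There are a smooth subbundle $\cW$ of $\overline\Omega\times\R^m$, a smooth injective bundle map $B:T\Gamma\to\cW|_\Gamma$, and a smooth $\cN$-valued map $\Phi(x,s,w)$, defined on an open set of triples with $s\in\R$ and $w\in\cW_x$, such that the following holds.
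\begin{enumerate}
\item[(i)] Each $\Phi(x,s,\cdot)$ is a diffeomorphism onto an open subset of $\cN$, and $\phi_0\circ\Theta_0=\Phi(x,\theta_0,w_0)$ for some $w_0\in H^2(\Omega;\cW)$.
\item[(ii)] $\Phi(x,0,0)=\phi_\Sigma(x)$ for $x\in\Sigma$.
\item[(iii)] $\Phi(x,s,B\eta)=b(\nu(x,s,\eta))$ for $x\in\Gamma$ and $(s,\eta)$ near $(h_0,\nabla_\Gamma h_0)(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $h_*$ which is $\varepsilon$-close to $h_0$ in $H^{5/2}$. Choose a smooth $\phi_*:\overline\Omega\to\cN$ which is uniformly $\varepsilon$-close to $\phi_0\circ\Theta_0$ and equals $\phi_\Sigma$ on $\Sigma$. Let $\cW_x=T_{\phi_*(x)}\cN$, with orthogonal projection $\Pi$. Then $y=\Pi(\phi-\phi_*(x))$ is a coordinate on a neighbourhood of $\phi_*(x)$ whose size is independent of $\varepsilon$. For $x=\Lambda(x',\cdot)$ near $\Gamma$ put
\[
\beta(x,s',\eta)=\Pi\big[b\big(\nu(x',h_*(x')+s',\nabla_\Gamma h_*(x')+\eta)\big)-\phi_*(x)\big]
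\]
and $B(x)=\partial_\eta\beta(x,0,0)$. In a thin collar of $\Gamma$ we have $\beta(x,0,0)=O(\varepsilon)$. By (B) and \eqref{dnu}, $B$ has there a smooth left inverse $B^\dagger$, bounded independently of $\varepsilon$. Let $\chi_1$ be a cutoff supported in this collar and equal to one on $\Gamma$, and set
\[
y=w'+\chi_1\big(\beta(x,s',B^\dagger w')-BB^\dagger w'\big).
\]
The second term is $O(\varepsilon+|s'|)$ at $w'=0$, and its derivative in $w'$ is $O(|s'|+|w'|)$. So there is $r>0$, independent of $\varepsilon$, such that for $\varepsilon+|s'|\ll r$ the map $w'\mapsto y$ is a diffeomorphism from $\{|w'|<r\}$ onto a set containing $\{|y|<r/4\}$. On $\Gamma$, the value $w'=B\eta$ gives $y=\beta(x,s',\eta)$. It remains to put $s=s'+Eh_*$ and $w=w'+w_*$, where $w_*$ is a smooth section equal to $B\nabla_\Gamma h_*$ on $\Gamma$ and to zero on $\Sigma$.
\end{proof}

We write $\phi\circ\Theta=\Phi(x,\theta,w)$ and keep the notation $\Pi$. The constraint $\phi\in\cN$ has disappeared. The incompressibility, kinematic, anchoring and wall conditions are now linear:
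\begin{equation}\label{con}
\diver v=0,\qquad \partial_th=v\cdot n,\quad w=B\nabla_\Gamma h\ \text{ on }\Gamma,\qquad v=w=0\ \text{ on }\Sigma .
\end{equation}

\subsection{The transformed equations}
For $G\in\R^{3\times3}$, $\xi\in\R^{m\times3}$ and $Y\in\cW_x$ put
\[
\hat G=J^{-1}FGF^{-1},\qquad\hat\xi=\Phi_w\Pi\xi F^{-1},\qquad\hat Y=J^{-1}\Phi_w^{-\sT}Y .
\]
Define
\begin{gather*}
\varrho=\rho J^{-1}F^\sT F,\qquad \ba[\xi,\xi']=Ja[\hat\xi,\hat\xi'],\\
\cS(G,Y)=F^\sT(C\hat G+L\hat Y)F^{-\sT},\qquad\cK(G,Y)=\Phi_w^{-1}(K\hat G+M\hat Y).
\end{gather*}
These coefficients are smooth functions of $x$ and $q:=(\theta,\nabla\theta,w)$. The form $\ba$ satisfies (E) on $\cW_x$. For $\tr G=0$, assumption (P) gives
\begin{equation}\label{diss}
\cS(G,Y):G+\cK(G,Y)\cdot Y=J\,\mathsf D(\hat G,\hat Y)\ge c\big(|\sym(FGF^{-1})|^2+|Y|^2\big).
\end{equation}
We further set
\[
\cA w=\Pi\diver(\ba\nabla w),\qquad\cB w=\diver_\Gamma\big(B^\sT(\ba\nabla w)n\big).
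\]
From now on, $p$ stands for any component of $(1,v,\nabla q,\partial_t\theta)$. In schematic formulas, $c$ stands for any smooth function of $(x,q)$.

\begin{proposition}\label{struct}
Problem \eqref{sys} is equivalent to \eqref{con} together with
\begin{equation}\label{tsys}
\left\{\begin{aligned}
\varrho\,\partial_tv+\nabla\pi-\diver\cS(\nabla v,\cA w)&=f&&\text{in }\Omega,\\
\partial_tw-\cK(\nabla v,\cA w)&=g&&\text{in }\Omega,\\
\big(\cS(\nabla v,\cA w)-\pi-\cB w\big)n&=k&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where $\pi$ now denotes $\pi\circ\Theta$. Here $g$ and $k$ are finite sums of terms $c\,pp$, and $f$ is a finite sum of terms $c\,p\nabla p$ and $c\,ppp$.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality up to terms $c\,pp$. By the chain rule, $(\nabla\phi)\circ\Theta$ differs from $\widehat{\nabla w}$ by a term $c$, and
\[
(\nabla u)\circ\Theta\equiv\widehat{\nabla v},\qquad \sH\circ\Theta\equiv\widehat{\cA w},\qquad(\cD_t\phi)\circ\Theta\equiv\Phi_w\partial_tw .
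\]
This gives the second equation. It also shows that
\[
F^\sT\big((T+\pi I)\circ\Theta\big)F^{-\sT}\equiv\cS(\nabla v,\cA w).
\]
Multiply the momentum equation by $F^\sT$. The pressure term becomes $\nabla\pi$, and Piola's identity gives the first equation. Note here that $\partial_tF$ is a sum of terms $c\nabla p$ and $cp$.

Write $\sfm\circ\Theta=F\tilde m$ with $\tilde m$ tangent to $\Gamma$. Lemma \ref{chart}(iii) gives $\Phi_wB=b'(\nu)\partial_\eta\nu$. By \eqref{geo} and \eqref{dnu}, for $\eta\in T_x\Gamma$ and up to terms $c$,
\[
(\ba\nabla w)n\cdot B\eta=j\,a[\widehat{\nabla w},\Phi_wB\eta\otimes\nu]=j\,\sfm\cdot\partial_\eta\nu\,\eta=-\tilde m\cdot\eta .
\]
The surface divergence of $\sfm$ is $j^{-1}\diver_\Gamma(j\tilde m)\equiv-\cB w$. The curvature of $\Gamma_h$ is a sum of terms $cp$. Hence the right-hand side of the stress condition is $\equiv\nu\,\cB w$. Multiplying this condition by $jJ^{-1}F^\sT$ and using \eqref{geo}, we obtain the third equation.
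\end{proof}

Observe that the surface tension only enters through $k$.

\section{Function spaces and product estimates}

Let $X_\gamma$ be the space of all $(v,w,h)\in H^1(\Omega)\times H^2(\Omega;\cW)\times H^{5/2}(\Gamma)$ which satisfy the conditions in \eqref{con} other than $\partial_th=v\cdot n$. The coordinates of Section 3 identify a neighbourhood of $z_0$ with an open subset of $X_\gamma$, and we use the same letter for a state and its coordinates. For $0<T\le1$ put
\[
\MM=C(H^2)\cap H^1(H^1),\qquad\PP_0=C(H^1)\cap H^1(L^2),\qquad\PP=\PP_0\cap L^2(H^2).
\]
Supremum norms in time are always part of the norm. The solution space $\EE_T$ consists of all $z=(v,w,h)$ which satisfy \eqref{con} and
\[
v\in\PP,\qquad w\in\MM\cap L^2(H^3),\qquad h\in C(H^{5/2})\cap L^2(H^{7/2}).
\]
Strong solutions near $z_0$ correspond to solutions of \eqref{tsys} in $\EE_T$ with $\pi\in L^2(H^1)$. For $z\in\EE_T$ we have
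\begin{equation}\label{qp}
\|q\|_\MM+\|p\|_\PP\lesssim1+\|z\|_{\EE_T}.
\end{equation}
For $p=\partial_t\theta=E(v\cdot n)$ this uses the estimate $|\partial_tv\cdot n|_{-1/2}\lesssim\|\partial_tv\|$, valid for solenoidal fields. The space $\MM$ is a Banach algebra, and composition with a smooth function is a smooth map on it.

Let $\YY$ be the space of $Y\in L^2(H^1)$ for which
\[
\|Y\|_\YY=\|Y\|_{L^2(H^1)}+\|1_{(0,T)}Y\|_{H^{1/4}(\R;L^2(\partial\Omega))}
\]
is finite. The data space $\FF_T$ consists of all $(f,g,k)$ with $f\in L^2(L^2)$, $\cW$-valued $g\in\YY$, and $k\in L^2(H^{1/2}(\Gamma))$ such that $1_{(0,T)}k\in H^{1/4}(\R;L^2(\Gamma))$.

\begin{lemma}\label{prod}
With constants independent of $T\le1$, the following estimates hold.
\begin{enumerate}
\item[(i)] $\|\nabla p\|_\YY\lesssim\|p\|_\PP$.
\item[(ii)] $\|c\|_{L^\infty}\lesssim[c]$ and $\|cY\|_\YY\lesssim[c]\,\|Y\|_\YY$, where $[c]=\|c(0)\|_2+T^{1/4}\|c\|_\MM$.
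\item[(iii)] $\|p_0p\|_\YY\lesssim T^{1/8}\|p_0\|_{\PP_0}\|p\|_\PP$.
\item[(iv)] If $p_1,p_2,p_3$ have norm at most one in $\PP$, then $p_1\nabla p_2$ and $p_1p_2p_3$ have norm $\lesssim T^{1/4}$ in $L^2(L^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p(0)$ and $p(T)$ are bounded in $H^1$, we can extend $p$ to $H^1(\R;L^2)\cap L^2(\R;H^2)$ with a uniform bound. The trace of $\nabla p$ then lies in $H^{1/4}(\R;L^2(\partial\Omega))$. Indicators of intervals are uniformly bounded multipliers of this space.

For the next two estimates, let $\delta_\tau$ be the time difference with step $\tau$. The square of the $H^{1/4}$-seminorm is equivalent to $\int_0^\infty\tau^{-3/2}\|\delta_\tau\,\cdot\|_{L^2}^2\,d\tau$. Recall also that traces of $H^1$-functions belong to $L^4(\partial\Omega)$.

(ii) The claim is clear for $c$ independent of time, so let $c(0)=0$ and $\|c\|_\MM=1$. Then $\|c(t)\|_1\le T^{1/2}$. By interpolation, $\|c(t)\|_{L^\infty}+\|\nabla c(t)\|_{L^3}\lesssim T^{1/4}$, which gives the bound in $L^2(H^1)$. Extend $c$ constantly in time outside $[0,T]$, and extend $Y$ by zero. In $\delta_\tau(cY)=c(\cdot+\tau)\delta_\tau Y+Y\delta_\tau c$, the first term is controlled by $\|c\|_{L^\infty}$. The norm of the second in $L^2(\R\times\partial\Omega)$ is $\lesssim\min(\tau,T)^{1/2}\|Y\|_{L^2(H^1)}$. Integration in $\tau$ gives the claim.

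(iii) Normalize both norms to one. Interpolation bounds $p$ in $L^4(L^\infty)$ and $\nabla p$ in $L^4(L^3)$. So $p_0p$ is bounded in $L^4(H^1)$, and its norm in $L^2(H^1)$ is $\lesssim T^{1/4}$. On $(0,T-\tau)$,
\[
\|\delta_\tau(p_0p)\|_{L^2(L^2)}\le\|\delta_\tau p_0\|_{L^4(L^2)}\|p\|_{L^4(L^\infty)}+\|p_0\|_{L^\infty(L^6)}\|\delta_\tau p\|_{L^2(L^3)}\lesssim\tau^{3/4}.
\]
By the trace inequality $\|Y\|^2_{L^2(\partial\Omega)}\lesssim\|Y\|\,\|Y\|_1$, the squared boundary norm of this difference is $\lesssim\tau^{3/4}$. The remaining times contribute $\lesssim\min(\tau,T)$, because $p_0p$ is bounded in $L^\infty(L^2(\partial\Omega))$. Thus the squared seminorm is $\lesssim T^{1/4}$.

(iv) This follows from the bounds for $p_i$ in $L^\infty(L^6)$ and for $\nabla p_2$ in $L^4(L^3)$.
\end{proof}

We need two lifting operators. The first is $R_1h=\Pi E(B\nabla_\Gamma h)$. It maps $H^r(\Gamma)$ to $H^{r-1/2}(\Omega;\cW)$ for $r\ge1/2$ and vanishes near $\Sigma$.

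To define the second, let $\eta$ have mean zero on $\Gamma$. Take the gradient of the harmonic function with normal derivative $\eta$ on $\Gamma$ and $0$ on $\Sigma$. This gradient is smooth near $\Sigma$. Subtract the Stokes flow which has the same values on $\Sigma$ and vanishes on $\Gamma$. The result $R_0\eta$ is solenoidal, vanishes on $\Sigma$, has normal trace $\eta$ on $\Gamma$, and satisfies $\|R_0\eta\|_{r+1/2}\lesssim|\eta|_r$ for $r\ge-1/2$.

\section{Properties of the linearized operators}

In this section and the next, all coefficients are frozen at the initial value $q_0$ of $q$. They are independent of time and belong to $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$. Functions may be complex-valued, and $(\cdot,\cdot)$ denotes the Hermitian product of $L^2(\Omega)$. Put
\[
\cV=\{(w,h)\in H^1(\Omega;\cW)\times H^{3/2}(\Gamma):\ w=B\nabla_\Gamma h\text{ on }\Gamma,\ w=0\text{ on }\Sigma\}
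\]
and $\fa(w,w')=\int_\Omega\ba[\nabla w,\nabla\overline{w'}]\,dx$. For $w\in H^3$ and $(w',h')\in\cV$, integration by parts in $\Omega$ and on $\Gamma$ yields
\begin{equation}\label{green}
\fa(w,w')=-(\cA w,w')-(\cB w,h')_\Gamma .
\end{equation}

\subsection{Coercivity}
The next lemma is the reason why neither the saddle-splay constant nor Ericksen's inequalities play a role.

\begin{lemma}\label{refl}
Let $\ba$ be a constant real symmetric form on $\R^{l\times3}$ with $\ba[y\otimes\eta,y\otimes\eta]\ge c|y|^2|\eta|^2$. Let $\xi\in\R^2\times\{0\}$, and let $W\in H^1(\R_+;\C^l)$ be such that $W(0)$ is a complex multiple of a real vector. Then $Z=iW\otimes\xi+W'\otimes e_3$ satisfies
\[
\int_0^\infty\ba[Z,\overline Z]\,ds\ge c\int_0^\infty\big(|\xi|^2|W|^2+|W'|^2\big)\,ds .
\]
\end{lemma}

\begin{proof}
After multiplication by a phase, $W(0)$ is real. Then $W(-s)=\overline{W(s)}$ extends $W$ to an element of $H^1(\R)$, and $Z(-s)=-\overline{Z(s)}$. Both integrands are therefore even. The Fourier transform of $Z$ is $i\widehat W(\tau)\otimes(\xi+\tau e_3)$. Apply the hypothesis to the real and imaginary parts of $\widehat W$ and use Plancherel's theorem.
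\end{proof}

\begin{proposition}\label{gard}
For $(w,h)\in\cV$,
\[
\|w\|_1^2+|h|_{3/2}^2\le C_1\fa(w,w)+C_2\big(\|w\|^2+|h|_{1/2}^2\big).
\]
\end{proposition}

\begin{proof}
Since $B$ is injective, $|h|_{3/2}\lesssim\|w\|_1+|h|_0$. Consider first a half-space with constant coefficients. The tangential Fourier transform of $w$ has the boundary value $i\hat h(\xi)B\xi$, and $B\xi$ is real. So Lemma \ref{refl} gives $\fa(w,w)\ge c\|\nabla w\|^2$.

In general, take a fine partition of unity $\sum\chi_i^2=1$. Then
\[
\fa(w,w)=\sum\fa(\chi_iw,\chi_iw)+O(\|w\|_1\|w\|).
\]
Pieces away from $\Gamma$ are covered by the classical G\aa rding inequality. Near $x_i\in\Gamma$, flatten the boundary and trivialize $\cW$. The trace of $\chi_iw$ is $B(x_i)\nabla(\chi_ih)+r_i$, where
\[
|r_i|_{1/2}\le\varepsilon|\chi_ih|_{3/2}+C|h|_{1/2}\lesssim\varepsilon\|\chi_iw\|_1+C|h|_{1/2},
\]
and $\varepsilon$ tends to zero with the size of the supports. Subtract an $H^1$-extension of $r_i$, freeze the continuous coefficient $\ba$, and apply the half-space inequality. The terms containing $\varepsilon$ are absorbed, and summation gives the claim.
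\end{proof}

\subsection{Ellipticity}
Let $X_1$ be the space of $(v,\pi,w,h)\in H^2\times H^1\times H^3\times H^{7/2}(\Gamma)$ with $v=0$ on $\Sigma$ and $(w,h)\in\cV$. With $Y=\cA w$ and $S=\cS(\nabla v,Y)$, define
\begin{multline*}
P(\lambda)(v,\pi,w,h)=\big(\lambda\varrho v+\nabla\pi-\diver S,\ \diver v,\ v\cdot n-\lambda h,\\
\lambda w-\cK(\nabla v,Y),\ (S-\pi-\cB w)n\big).
\end{multline*}
This is a bounded operator from $X_1$ to
\[
X_0=L^2(\Omega)\times H^1(\Omega)\times H^{3/2}(\Gamma)\times H^1(\Omega;\cW)\times H^{1/2}(\Gamma).
\]

We use the following classical facts. An elliptic system with smooth coefficients and complementing boundary conditions satisfies the a priori estimate of \cite{ADN64} in the natural Sobolev norms, up to a compact term. Such an estimate makes the operator semi-Fredholm, and the index is constant along norm-continuous paths of semi-Fredholm operators.

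At our level of regularity, the estimate persists for $H^2$-coefficients by the usual freezing argument. Indeed, on functions supported in a small ball around $x_0$, multiplication by $c-c(x_0)$ has small norm in $H^1$, because $\|c-c(x_0)\|_{L^\infty}+\|\nabla c\|_{L^3}$ is small there. Terms in which a derivative falls on a coefficient or a cutoff are compact, since the embeddings $H^2\subset L^\infty$ and $H^1\subset L^3$ are compact.

\begin{proposition}\label{fred}
For every $\lambda\in\C$, the operator $P(\lambda):X_1\to X_0$ is Fredholm of index zero.
\end{proposition}

\begin{proof}
Since $P(\lambda)-P(0)$ is compact, we may take $\lambda=0$.

\emph{Step 1: Reduction to triangular form.} By \eqref{diss}, the map $Y\mapsto\cK(0,Y)$ is invertible. Let $Y_G$ solve $\cK(G,Y_G)=0$, and define the Schur complement $\cS'G=\cS(G,Y_G)$. Again by \eqref{diss},
\begin{equation}\label{schur}
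\cS'G:G\ge c\,|\sym(FGF^{-1})|^2\qquad\text{if }\tr G=0 .
\end{equation}
The difference $S-\cS'\nabla v$ is obtained from $\cK(\nabla v,Y)$ by multiplication with an $H^2$-coefficient. Composing $P(0)$ with an automorphism of $X_0$, we may therefore replace $S$ by $\cS'\nabla v$. The new operator is triangular. Up to invertible factors, its diagonal blocks are
\begin{align*}
P_1(v,\pi)&=\big(\nabla\pi-\diver\cS'\nabla v,\ \diver v,\ v\cdot n,\ ((\cS'\nabla v)n)_{\rm tan}\big),\\
P_2(w,h)&=(\cA w,\cB w).
\end{align*}

\emph{Step 2: The block $P_1$.} Freeze the coefficients. For real $\xi\ne0$ and $y\perp\xi$, \eqref{schur} is positive on $G=y\otimes\xi\neq0$, so the system is elliptic. Consider a decaying solution of the homogeneous half-space problem with nonzero tangential frequency. Testing with $\overline v$ and using \eqref{schur}, we find $\sym(F\nabla vF^{-1})=0$. Hence $v=0$, and then $\pi=0$. This is the complementing condition, on $\Gamma$ as well as on $\Sigma$.

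The same argument applies along the segment from $\cS'$ to $G\mapsto G+G^\sT$. Its endpoint is the Stokes problem with perfect slip on $\Gamma$ and no slip on $\Sigma$, which is formally self-adjoint and has index zero, see \cite{SS73}.

\emph{Step 3: The block $P_2$.} Freeze the coefficients in a half-space. By (E), the Dirichlet problem for $\cA$ is elliptic. Subtracting the solution of a Dirichlet problem, we may assume $\cA w=0$ and $w=B\nabla h$ on the boundary. Then $-\cB w$ has the Fourier transform $\zeta(\xi)\hat h$, where $\zeta$ is homogeneous of degree three. By \eqref{green} and Lemma \ref{refl},
\[
\zeta(\xi)\ge c|\xi|\,|B\xi|^2\ge c'|\xi|^3 .
\]
So $\cB w\in H^{1/2}$ controls $h$ in $H^{7/2}$, and hence $w$ in $H^3$, modulo lower order norms. By freezing, the same estimate holds in $\Omega$.

Condition (E) is convex, so the estimate holds along the segment from $\ba$ to the form $|\Pi\xi|^2$. For the latter, the Dirichlet problem is uniquely solvable. Its Dirichlet-to-Neumann map is a symmetric pseudodifferential operator with principal symbol $|\xi|I$. Thus $P_2$ reduces to a scalar symmetric operator on $\Gamma$ with principal symbol $-|\xi||B\xi|^2$. This operator is elliptic and has index zero.
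\end{proof}

\section{The linearized problem and maximal regularity}

\begin{proposition}\label{res}
There is $\omega\ge1$ such that $P(\lambda)$ is invertible for $\real\lambda\ge\omega$. If $P(\lambda)(v,\pi,w,h)=(f,0,0,g,k)$ and $\mu=|\lambda|$, then
\begin{equation}\label{resest}
\mu\big(\|v\|+\|w\|_1+|h|_{3/2}\big)+\|(v,\pi,w,h)\|_{X_1}\lesssim r,
\end{equation}
uniformly in $\lambda$, where
\[
r=\|f\|+\|g\|_1+|k|_{1/2}+\mu^{1/4}\big(\|g\|_{L^2(\partial\Omega)}+|k|_0\big).
\]
\end{proposition}

\begin{proof}
Put $Y=\cA w$, $S=\cS(\nabla v,Y)$ and
\[
e=\|v\|+\|w\|_1,\qquad D=\|v\|_1+\|Y\| .
\]
The equations $\lambda w=\cK(\nabla v,Y)+g$ and $\lambda h=v\cdot n$ give
\begin{equation}\label{low}
\mu\big(\|w\|+|h|_{1/2}\big)\lesssim D+r .
\end{equation}
If $\zeta\in H^1$ is solenoidal and vanishes on $\Sigma$, the momentum equation and the stress condition give
\begin{equation}\label{test}
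\lambda(\varrho v,\zeta)+(S,\nabla\zeta)=(f,\zeta)+(k,\zeta)_\Gamma+(\cB w,\zeta\cdot n)_\Gamma .
\end{equation}

\emph{Step 1: The energy identity.} Take $\zeta=v$ in \eqref{test} and $(w',h')=\lambda(w,h)$ in \eqref{green}. The terms containing $\cB w$ cancel, and we obtain
\begin{equation}\label{en}
\lambda(\varrho v,v)+\bar\lambda\,\fa(w,w)+(S,\nabla v)+(Y,\cK(\nabla v,Y))=(f,v)+(k,v)_\Gamma-(Y,g).
\end{equation}
The trace of $g$ has a $\cW$-valued extension $g_1$ with $\|g_1\|_1+\mu^{1/2}\|g_1\|\lesssim r$; this is the parameter-dependent trace theorem. Since $g-g_1\in H_0^1$, \eqref{green} yields $(Y,g)=(Y,g_1)-\fa(w,g-g_1)$. Moreover, $|v|_0\lesssim\mu^{1/4}e+\mu^{-1/4}D$. So the right-hand side of \eqref{en} is $\lesssim r(e+\mu^{-1/2}D)$.

Korn's inequality for $(Fv)\circ\Theta_0^{-1}$ on the Lipschitz domain $\Omega_0$, together with $\nabla F\in L^6$, shows that
\[
\|v\|_1\lesssim\|\sym(F\nabla vF^{-1})\|+\|v\|.
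\]
By Proposition \ref{gard} and \eqref{low},
\begin{equation}\label{alow}
\fa(w,w)\ge c\|w\|_1^2-C\mu^{-2}(D^2+r^2).
\end{equation}
Take the real part of \eqref{en} and use \eqref{diss}. For $\real\lambda\ge\omega$ with $\omega$ large, we find
\begin{equation}\label{e1}
D^2\lesssim re+\mu^{-1}r^2=:I .
\end{equation}
In particular $r(e+\mu^{-1/2}D)\lesssim I$. Next solve \eqref{en} for $\bar\lambda\,\fa(w,w)$, take absolute values and use \eqref{alow}. This gives
\begin{equation}\label{e2}
\mu\|w\|_1^2\lesssim\mu\|v\|^2+I .
\end{equation}

\emph{Step 2: A second test function.} Write $v\cdot n=\eta+\eta'$ on $\Gamma$, where $\eta$ is the projection onto the eigenspaces of $-\Delta_\Gamma$ with eigenvalues at most $\mu$. Then $\eta'$ has mean zero and
\[
|\eta|_{1/2}+|\eta'|_{1/2}\lesssim D,\qquad|\eta|_{3/2}\lesssim\mu^{1/2}D,\qquad|\eta'|_{-1/2}\lesssim\mu^{-1/2}D .
\]
The field $\zeta=v-R_0\eta'$ therefore satisfies
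\[
\zeta\cdot n=\eta,\qquad\|\zeta-v\|\lesssim\mu^{-1/2}D,\qquad\|\zeta\|_1\lesssim D .
\]
By \eqref{green},
\[
|(\cB w,\eta)_\Gamma|=|\fa(w,R_1\eta)+(Y,R_1\eta)|\lesssim\mu^{1/2}eD+D^2 .
\]
The data terms in \eqref{test} are again $\lesssim r(e+\mu^{-1/2}D)$. Hence \eqref{test} gives
\[
\mu\|v\|^2\lesssim\mu^{1/2}eD+I .
\]
Together with \eqref{e1} and \eqref{e2}, this yields $\mu e^2\lesssim I$. Thus $\mu e\lesssim r$ and $D\lesssim\mu^{-1/2}r$. Since $|h|_{3/2}\lesssim\|w\|_1+|h|_0$, \eqref{low} also gives $\mu|h|_{3/2}\lesssim r$.

\emph{Step 3: Conclusion.} For zero data we get $v=w=h=0$. Then $\pi$ is constant and vanishes on $\Gamma$. So $P(\lambda)$ is injective, and it is invertible by Proposition \ref{fred}. Finally, $P(\omega)$ applied to the solution differs from $(f,0,0,g,k)$ by $(\omega-\lambda)(\varrho v,0,-h,w,0)$, whose norm in $X_0$ is $\lesssim r$. The boundedness of $P(\omega)^{-1}$ completes the proof of \eqref{resest}.
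\end{proof}

Let $\mathcal L_0(z,\pi)$ denote the left-hand side of \eqref{tsys} with frozen coefficients.

\begin{theorem}\label{mr}
For $0<T\le1$, $(f,g,k)\in\FF_T$ and $z_1\in X_\gamma$, the problem
\[
\mathcal L_0(z,\pi)=(f,g,k),\qquad z(0)=z_1,
\]
has a unique solution $(z,\pi)\in\EE_T\times L^2(H^1)$. Its norm is at most $C_0(\|(f,g,k)\|_{\FF_T}+\|z_1\|_{X_\gamma})$, with $C_0$ independent of $T$.
\end{theorem}

\begin{proof}
\emph{Step 1: Zero initial data.} Extend the data by zero and take the Laplace transform. The operator $P(\lambda)^{-1}$ is holomorphic for $\real\lambda>\omega$. By \eqref{resest} and the theorems of Plancherel and Paley-Wiener, we obtain a solution which vanishes for $t<0$ and is bounded in the required $L^2$- and $H^1$-norms in time. The supremum norms follow from the trace theorem on the half-line.

\emph{Step 2: Lifting of the initial data.} Let $z_1=(v_1,w_1,h_1)$, let $\bar h_1$ be the mean of $h_1$, and put $A=1-\Delta_\Gamma$. The function
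\[
h^*=\bar h_1+(2e^{-tA}-e^{-2tA})(h_1-\bar h_1)+(e^{-tA}-e^{-2tA})A^{-1}(v_1\cdot n)
\]
belongs to $L^2(H^{7/2})\cap H^1(H^{3/2})\cap H^2(H^{-1/2})$. It has constant mean, and $h^*(0)=h_1$, $\partial_th^*(0)=v_1\cdot n$.

Let $A_S$ be the self-adjoint operator of the form $\|v\|^2+\|\sym\nabla v\|^2$ on the solenoidal $H^1$-fields which vanish on $\Sigma$. Its domain is contained in $H^2$ by the regularity theory for the Stokes system with traction and no-slip conditions. Hence $v'=e^{-tA_S}v_1\in\PP$. With the Dirichlet Laplacian $\Delta_D$, put
\[
v^*=v'+R_0(\partial_th^*-v'\cdot n),\qquad w^*=R_1h^*+\Pi e^{t\Delta_D}(w_1-R_1h_1).
\]
Then $z^*=(v^*,w^*,h^*)\in\EE_T$, $z^*(0)=z_1$ and $\|z^*\|_{\EE_T}\lesssim\|z_1\|_{X_\gamma}$.

By Lemma \ref{prod}(i)--(iii), $\nabla v^*$ and $\cA w^*$ are bounded in $\YY$, and $\cB w^*$ is the trace of a bounded element of $\YY$. Also $\partial_tw^*$ is bounded in $\YY$, because its trace is $B\nabla_\Gamma(v^*\cdot n)$ on $\Gamma$ and zero on $\Sigma$. So $\mathcal L_0(z^*,0)$ is bounded in $\FF_T$, and Step 1 applies to $z-z^*$.

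\emph{Step 3: Uniqueness.} For zero data, the computation leading to \eqref{en} gives, with $Y=\cA w$,
\[
\tfrac12\tfrac{d}{dt}\big[(\varrho v,v)+\fa(w,w)\big]+(\cS(\nabla v,Y),\nabla v)+(Y,\cK(\nabla v,Y))=0 .
\]
With $D$ as above, the equations for $w$ and $h$ give $\|w(t)\|^2+|h(t)|_{1/2}^2\lesssim t\int_0^tD^2$. Proposition \ref{gard} and the inequalities of Korn and Gronwall now show that $z=0$ on an interval of fixed length. Iteration gives $z=0$, and then $\pi=0$.
\end{proof}

\section{Proofs of the main results}

\begin{proposition}\label{loc}
There are $\delta,T>0$ such that, for all $z_1\in X_\gamma$ with $\|z_1-z_0\|_{X_\gamma}\le\delta$, problem \eqref{tsys} has a solution $(z,\pi)\in\EE_T\times L^2(H^1)$ with $z(0)=z_1$. It depends Lipschitz continuously on $z_1$. Any two solutions with initial value $z_0$ agree near $t=0$.
\end{proposition}

\begin{proof}
Write \eqref{tsys} as $\mathcal L_0(z,\pi)=\sN(z)$. The map $\sN$ does not involve $\pi$. It consists of the terms $f,g,k$ of Proposition \ref{struct} and of the differences between the frozen and the actual operators.

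Suppose that $\|z\|_{\EE_T}\le R$ and $\|z(0)-z_0\|_{X_\gamma}\le\delta$. By \eqref{qp} and Lemma \ref{prod}(ii), $q$ is uniformly close to $q_0$ for small $\delta$ and $T$. Moreover, every coefficient satisfies
\[
[c(q)-c(q_0)]\le C_R(\delta+T^{1/4}).
\]
With $\ba'=\ba(q)-\ba(q_0)$, the differences in $\cA w$ and $\cB w$ are sums of terms $\ba'\nabla^2w$, $\ba'\nabla w$ and $\nabla\ba'\nabla w$ with smooth factors. They are small in $\YY$ by Lemma \ref{prod}(i)--(iii), since $\nabla\ba'\in\PP_0$. The differences in $\cS$ and $\cK$ are then small in $\YY$ by (ii). This controls their traces and the divergence of the stress. The difference in $\varrho\,\partial_tv$ is small in $L^2(L^2)$. Finally, $f,g,k$ are estimated by (ii)--(iv).

These estimates are multilinear, and composition is Lipschitz on bounded subsets of $\MM$. For two functions $z,z'$ as above, we therefore obtain
\begin{align*}
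\|\sN(z)\|_{\FF_T}&\le C_R(\delta+T^{1/8}),\\
\|\sN(z)-\sN(z')\|_{\FF_T}&\le C_R(\delta+T^{1/8})\|z-z'\|_{\EE_T}+C_R\|z(0)-z'(0)\|_{X_\gamma}.
\end{align*}
Choose $R=C_0(\|z_0\|_{X_\gamma}+2)$, and then $\delta$ and $T$ small. By Theorem \ref{mr}, solving the linear problem with data $(\sN(z),z_1)$ defines a contraction of $\{z:z(0)=z_1,\ \|z\|_{\EE_T}\le R\}$ into itself. The second estimate gives the Lipschitz dependence. For uniqueness, apply it with $\delta=0$, with $R$ a bound for the two given solutions, and with $T$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{loc} is available at every state. Local solutions therefore fit together to a unique maximal solution. Covering a compact part of its orbit by finitely many coordinate neighbourhoods gives (a). The existence time is uniform near each state, which gives (b).

To prove (d), we use the identities $\cD_t\nabla\phi=\nabla\cD_t\phi-\nabla\phi\nabla u$ and $\cD_t\nu=-(\nabla_\Gamma u)^\sT\nu$. The transport theorem and the anchoring condition yield
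\begin{multline*}
\frac{d}{dt}\Big(\int_{\Omega(t)}\psi+\sigma|\Gamma(t)|\Big)
=-\int_{\Omega(t)}\big(\sH\cdot\cD_t\phi+(\nabla\phi)^\sT\psi_\xi:\nabla u\big)\\
+\int_{\Gamma(t)}(\sigma P_\Gamma-\nu\otimes\sfm):\nabla_\Gamma u .
\end{multline*}
The computation is legitimate for strong solutions, since $\cD_t\phi\in L^2(H^1)$ and $\sH,\nabla u\in L^2(H^1)$. The matrix $\sigma P_\Gamma-\nu\otimes\sfm$ annihilates $\nu$, so the last integral equals $-\int_{\Gamma(t)}T\nu\cdot u$. Adding the momentum equation tested with $u$ gives the energy law. The volume is constant because $\diver u=0$.

For (c) we use the parameter trick of \cite{Ang90,EPS03}. Fix $t_0\in(0,T_+)$ and take coordinates at $z(t_0)$. Let $\chi_2\in C_c^\infty(\R^3\setminus\Sigma)$ equal one near the collar of $\Gamma$, which we may take to have compact closure in $\R^3\setminus\Sigma$. For small $\alpha\in\R^3$, the field $Z_\alpha=\frac12\curl(\chi_2\,\alpha\times x)$ is solenoidal and equals $\alpha$ near the collar. Let $\tau_{t\alpha}$ be its flow at time $t$, which depends only on $t\alpha$.

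We restart the solution shortly before $t_0$ and measure time from there. Repeat the transformation of Section 3 with $\tau_{t\alpha}\circ\Theta$ in place of $\Theta$ and with $u-Z_\alpha$ in the definition of $v$. Near the free surface $\tau_{t\alpha}$ is a translation, so \eqref{con} is unchanged. Proposition \ref{struct} remains valid if we adjoin $t\alpha$ to $q$ and $\alpha$ to the list of $p$'s. The initial value is affine in $\alpha$.

The proof of Proposition \ref{loc} applies with $\delta,T$ uniform for small $\alpha$. We choose the restarting time so close to $t_0$ that the initial value is within $\delta/2$ of $z(t_0)$ and, in the new time, $0<t_0\le T$. The map $\sN$ is smooth in $(z,\alpha)$, since it is built from compositions on $\MM$ and bounded multilinear maps. So the fixed point $(v_\alpha,w_\alpha,h_\alpha)$ depends smoothly on $\alpha$. By uniqueness it represents the given solution. Consequently, for every $x\in\Gamma$,
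\[
\alpha\mapsto\Lambda(x,h_\alpha(t_0,x))+t_0\alpha
\]
is a smooth map into $\Gamma(t_0)$. Its derivative at zero is $t_0I$ plus a matrix of rank at most one. Its restriction to a suitable plane is thus a smooth immersion into the $C^1$-surface $\Gamma(t_0)$, and hence a local parametrization. Since $x$ was arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{EL}]
Since $\gamma_1>0$, the director equation expresses $N$ linearly through $\nabla u$ and $\sH$. So the system has the form \eqref{sys} with $b(\nu)=\nu$. The last bracket in \eqref{OF} vanishes on matrices of rank one. Therefore
\[
\psi(d,y\otimes\eta)\ge\min\{k_1,k_2,k_3\}\,|y|^2|\eta|^2,
\]
which is (E). From $\sigma_L:W=-\sH\cdot Wd$ we obtain
\[
\mathsf D=\alpha_1(d\cdot Dd)^2+\alpha_4|D|^2+(\alpha_5+\alpha_6)|Dd|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Dd+\gamma_1|N|^2 .
\]
Split $D$ into a multiple of $3d\otimes d-I$, a shear $d\otimes y+y\otimes d$ with $y\perp d$, and a trace-free part which annihilates $d$. The form $\mathsf D$ splits accordingly, and the stated inequalities say that it is positive definite in $(D,N)$. This is (P).
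\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
All states below have the volume of $z_*$. By Theorem \ref{main}(d) and strict minimality, the solution starting at $z_*$ is stationary. Take coordinates at $z_*$, and $\delta,T$ from Proposition \ref{loc}. If $\varepsilon$ is small and $\|z(0)-z_*\|_{X_\gamma}\le\varepsilon$, then $\|z-z_*\|_{\EE_T}\le C\varepsilon\le\delta$.

The values $z(T)$ of these solutions form a relatively compact set. Indeed, given a sequence $z^i$ of them, there are times $s_i\in(0,T)$ at which $z^i(s_i)$ is bounded in $H^2\times H^3\times H^{7/2}$. Along a subsequence, $s_i$ converges and $z^i(s_i)$ converges in $X_\gamma$. By continuous dependence, so does $z^i(T)$.

It follows that there is $\varepsilon'>0$ such that the additional condition $\sE(z(0))\le\sE(z_*)+\varepsilon'$ implies $\|z(T)-z_*\|_{X_\gamma}\le\varepsilon$. Otherwise we would obtain a limit state of energy at most $\sE(z_*)$ whose distance from $z_*$ lies in $[\varepsilon,C\varepsilon]$, contrary to strict minimality.

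The energy does not increase, so this step can be repeated indefinitely. The solution is global and stays within $C\varepsilon$ of $z_*$. The compactness argument, applied on the intervals $[t-T,t]$, shows that its orbit is relatively compact. Along the solution starting at a limit point, the energy is constant. By (P), this solution has $\sym\nabla u=0$ and $\sH=0$. Since $u$ vanishes on $\Sigma\ne\emptyset$, we get $u=0$. Hence the domain and $\phi$ are stationary.
\end{proof}

It remains to verify Remark \ref{rem}a). Let $\Delta_d$ be the trace-free symmetric part of $\nabla d$ on the plane $d^\perp$. For $k_2+k_4=2k_1$, the decomposition of $\nabla d$ in \cite{Sel18} turns \eqref{OF} into
\[
\psi=(k_2-k_1)(d\cdot\curl d)^2+k_3|d\times\curl d|^2+2k_1|\Delta_d|^2 .
\]
This is nonnegative and vanishes for $x/|x|$. By the isoperimetric inequality, the radial state at rest minimizes $\sE$ among nearby states of the same volume.

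A nearby state with the same energy has $u=0$ and $\curl d=0$. So $d$ is locally the gradient of a $C^1$-solution of the eikonal equation, and its integral curves are straight. Followed backwards, these curves reach the unit sphere, where $d=x$. Thus $d=x/|x|$. The anchoring condition makes the free surface a concentric sphere, and the volume fixes its radius. Hence the minimum is strict.

\begin{thebibliography}{99}

\bibitem{ADN64} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{Ang90} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BL85} D. M. Barnett, J. Lothe, Free surface (Rayleigh) waves in anisotropic elastic half-spaces: the surface impedance method, Proc. Roy. Soc. London Ser. A 402 (1985), 135--152.

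\bibitem{Bea84} J. T. Beale, Large-time regularity of viscous surface waves, Arch. Rational Mech. Anal. 84 (1984), 307--352.

\bibitem{BBHR} T. Binz, F. Brandt, M. Hieber, A. Roy, Interaction of liquid crystals with a rigid body, arXiv:2310.17175.

\bibitem{Eri62} J. L. Ericksen, Hydrostatic theory of liquid crystals, Arch. Rational Mech. Anal. 9 (1962), 371--378.

\bibitem{EPS03} J. Escher, J. Pr\"uss, G. Simonett, Analytic solutions for a Stefan problem with Gibbs-Thomson correction, J. Reine Angew. Math. 563 (2003), 1--52.

\bibitem{GP24} A. Giacomini, S. Paparini, A shape optimization problem for nematic and cholesteric liquid crystal drops, arXiv:2408.05651.

\bibitem{HLW25} M. Hieber, J. Li, M. Wilke, Nematic liquid crystals: Ericksen-Leslie theory with general stress tensors, arXiv:2505.11898.

\bibitem{HP17} M. Hieber, J. Pr\"uss, Dynamics of the Ericksen-Leslie equations with general Leslie stress I: the incompressible isotropic case, Math. Ann. 369 (2017), 977--996.

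\bibitem{Les68} F. M. Leslie, Some constitutive equations for liquid crystals, Arch. Rational Mech. Anal. 28 (1968), 265--283.

\bibitem{LW22} Q. Li, C. Wang, On a variational problem of nematic liquid crystal droplets, arXiv:2211.01218.

\bibitem{LL95} F.-H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LP96} F.-H. Lin, C.-C. Poon, On nematic liquid crystal droplets, in: Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 91--121.

\bibitem{LCAKT} T.-S. Lin, L. J. Cummings, A. J. Archer, L. Kondic, U. Thiele, Note on the hydrodynamic description of thin nematic films: strong anchoring model, Phys. Fluids 25 (2013), 082102.

\bibitem{LM72} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, II, Springer, 1972.

\bibitem{LY25} C. Luo, H. Yu, Local well-posedness of the motion of inviscid liquid crystals with a free surface boundary, arXiv:2512.12150.

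\bibitem{PS16} J. Pr\"uss, G. Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations, Birkh\"auser, 2016.

\bibitem{Rey00} A. D. Rey, Viscoelastic theory for nematic interfaces, Phys. Rev. E 61 (2000), 1540--1549.

\bibitem{Sel18} J. V. Selinger, Interpretation of saddle-splay and the Oseen-Frank free energy in liquid crystals, Liquid Crystals Reviews 6 (2018), 129--142.

\bibitem{SS73} V. A. Solonnikov, V. E. \v S\v cadilov, On a boundary value problem for a stationary system of Navier-Stokes equations, Trudy Mat. Inst. Steklov. 125 (1973), 196--210.

\bibitem{Vir94} E. G. Virga, Variational Theories for Liquid Crystals, Chapman \& Hall, 1994.

\bibitem{WZZ13} W. Wang, P. Zhang, Z. Zhang, Well-posedness of the Ericksen-Leslie system, Arch. Ration. Mech. Anal. 210 (2013), 837--855.

\bibitem{WXL13} H. Wu, X. Xu, C. Liu, On the general Ericksen-Leslie system: Parodi's relation, well-posedness and stability, Arch. Ration. Mech. Anal. 208 (2013), 59--107.

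\end{thebibliography}

\end{document}
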